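\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{intromain}[introtheorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Remarks*}{Remarks}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\UPic}{UPic}
\DeclareMathOperator{\UBr}{UBr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\KDiv}{KDiv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Quad}{Quad}
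\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\BAR}{Bar}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\kbar}{{\bar k}}
\newcommand{\xb}{{\bar x}}
\newcommand{\Xbar}{{\ov X}}
\newcommand{\Gbar}{{\ov G}}
\newcommand{\Hbar}{{\ov H}}
\newcommand{\Abar}{{\ov A}}
\newcommand{\Lbar}{{\ov L}}
\newcommand{\Sbar}{{\ov S}}
\newcommand{\uu}{^{\mathrm u}}
\newcommand{\sss}{^{\mathrm{ss}}}
\newcommand{\scon}{^{\mathrm{sc}}}

\title{Extended Brauer complexes and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

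\begin{document}

\begin{abstract}
Let $X$ be a homogeneous space of a connected algebraic group $G$ over a field $k$ of characteristic $0$, with geometric stabilizer $\Hbar$. For linear $G$ with $\Pic(\Gbar)=0$, Borovoi and van Hamel described the complex of Galois modules $R\Gamma(\Xbar,\Gm)/\kbar^\times$ in degrees $\le1$. We describe it in degrees $\le 2$ by an explicit three-term complex, with no assumption on $G$, $\Hbar$ or $X(k)$. This determines the whole Brauer group of $X$. For instance, if $G$ is linear, then $\Br(H\backslash G)/\Br(k)$ is the group of central extensions by $\Gm$ of the preimage of $H$ in the universal covering of $G$.

We also express the untruncated complex through the classifying stacks of the groups $\Hbar\times\Gbar^q$. Both results extend to characteristic $p$ away from $p$, and both fail at $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is a field of characteristic exponent $p$ (so $p=1$ in characteristic $0$), $\kbar$ is a separable closure of $k$, and $\Gamma=\mathrm{Gal}(\kbar/k)$. A bar denotes base change to $\kbar$. We write $\sO(Y)$ and $\sK(Y)$ for the rings of regular and of rational functions on $Y$, and we put $\Br(Y)=H^2(Y,\Gm)$. The symbol $\XX$ stands for character groups, and $\Ext(-,\Gm)$ for groups of \emph{central} extensions. Algebraic groups need not be linear. Homogeneous spaces are smooth, and groups act on the right.

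For a smooth geometrically integral $k$-variety $X$, consider the complexes of Galois modules
\[
\UPic(\Xbar)=\tau_{\le1}R\Gamma(\Xbar,\Gm)/\kbar^\times,\qquad
\UBr(\Xbar)=\tau_{\le2}R\Gamma(\Xbar,\Gm)/\kbar^\times .
\]
The first is the extended Picard complex of \cite{BvH09}. It controls the algebraic Brauer group $\Br_1(X)=\ker[\Br(X)\to\Br(\Xbar)]$. We call the second the \emph{extended Brauer complex}. It controls all of $\Br(X)$.

Suppose that $p=1$ and that $X$ is a homogeneous space of a connected linear group $G$ with $\Pic(\Gbar)=0$, with geometric stabilizer $\Hbar$. The main theorem of Borovoi and van Hamel \cite{BvH12} is an isomorphism
\begin{equation}\label{eq:BvH}
\UPic(\Xbar)\cong[\XX(\Gbar)\to\XX(\Hbar)] .
\end{equation}
Here and below, a bounded complex in square brackets begins in degree $0$. Our aim is to remove the truncation from \eqref{eq:BvH}, together with the hypotheses on $G$.

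A connected group $G$ has a natural tower of central isogenies $G_n\to G$, whose limit in characteristic $0$ is the universal covering (see \ref{ss:tower}). Let $\Hbar_n\subset\Gbar_n$ be the preimage of $\Hbar$. In Sections \ref{sec:complex} and \ref{sec:main} we write down a three-term complex of Galois modules $\wt E$. It is made of characters of the linear part of $G$, line bundles on the abelian quotient of $G$, and factor systems of the groups $\Hbar_n$. Its definition uses a finite Galois-stable set $S$ of points of $X$.

\begin{intromain}[Theorem \ref{th:main}]\label{in:main}
Let $p=1$, and let $X$ be any homogeneous space of any connected algebraic $k$-group $G$. In the derived category of Galois modules there is a canonical isomorphism
\[
\tau_{\le2}R\Gamma(\Xbar,\Gm)\cong\wt E,
\]
functorial in $(G,X,S)$. If $G$ is linear and $X=H\backslash G$, it yields
\[
\UBr(\Xbar)\cong\Big[\XX(\Gbar)\otimes\Qq\xrightarrow{\ \mathrm{res}\ }
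\varinjlim\sK(\Hbar_n)^\times\longrightarrow\varinjlim Z^2(\Hbar_n)\Big].
\]
\end{intromain}

Here $Z^2(\Hbar_n)$ is the group of central extensions of $\Hbar_n$ by $\Gm$ equipped with a rational section. When $X(k)=\emptyset$, the stabilizer is replaced by the groupoid of transporters between the points of $S$. Some such datum is necessary: unlike $\UPic(\Xbar)$, the complex $\UBr(\Xbar)$ can distinguish a torus from one of its torsors (Example \ref{ex:real}). The isomorphism \eqref{eq:BvH} is recovered in Corollary \ref{cor:BvH}.

The tower $G_n$ does not kill the cohomology of $G$ beyond degree $2$. In higher degrees we use a bar construction instead.

\begin{intromain}[Theorem \ref{th:bar} and Corollary \ref{cor:bar}]\label{in:bar}
Let $X$ be a homogeneous space of a smooth connected algebraic group $G$ over any field, and let $\mathcal X=[X/G]$, a $k$-form of the classifying stack $\BB\Hbar$. After inverting $p$, there is an isomorphism in the derived category of Galois modules, functorial in $(G,X)$,
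\begin{multline*}
R\Gamma(\Xbar,\Gm)\cong\Tot\big(\cdots\to R\Gamma(\ov{\mathcal X}\times\BB\Gbar^2,\Gm)\\
\to R\Gamma(\ov{\mathcal X}\times\BB\Gbar,\Gm)\to R\Gamma(\ov{\mathcal X},\Gm)\big).
\end{multline*}
\end{intromain}

In characteristic $0$ nothing is inverted. The right-hand side of \eqref{eq:BvH} is the row $H^1$ of the associated spectral sequence.

\bigskip
\noindent\textbf{Picard and Brauer groups.}

\begin{introtheorem}[Theorem \ref{th:Br}]\label{in:Br}
In the situation of Main Theorem \ref{in:main} we have
\[
\Pic(X)\cong H^1(k,\wt E),\qquad \Br(X)\cong H^2(k,\wt E).
\]
If $G$ is linear and $H\subset G$ is any $k$-subgroup, then
\[
\Br(H\backslash G)\cong\Br(k)\oplus\varinjlim\Ext_k(H_n,\Gm).
\]
\end{introtheorem}

The first two formulas require neither a $k$-point nor the vanishing of $\Br(k)$ or $H^3(k,\Gm)$.

\begin{Remarks*}
(1) The closest earlier work is Demarche's \cite{Dem11}. For connected linear stabilizers it extends \cite{BvH12} to non-linear groups and to some transcendental classes, assuming $\Pic(\Gbar)=0$ or $X(k)\ne\emptyset$. It computes the kernel of $\Br(X)\to\Br(\Gbar)$, which is already a proper subgroup for $X=G=\Gm^2$.

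(2) The homomorphism from central extensions of $H$ to $\Br(H\backslash G)$ is due to Haboush \cite{Hab}. For $G$ semisimple and simply connected, the last formula of Theorem \ref{in:Br} was proved by Demarche \cite[Prop.~1.1]{Dem14} for finite constant $H$, and by Bhaumik and Saha \cite{BS} for connected $H$ over $\mathbf C$. Finite stabilizers are also treated by Lucchini Arteche \cite{LA}. The link between isogenies and the Brauer group of the group $G$ itself is classical, see \cite{Iv} for linear groups and \cite{Bri} for abelian varieties. For $\UPic$ of reductive group schemes see \cite{GA}.

(3) Cochains with values in rational functions and divisors are borrowed from \cite{BvH12}, and theta groups from Mumford \cite[\S23]{Mum}. Main Theorem \ref{in:bar} is an analogue for $\Gm$ of the theorem of Eilenberg and Moore \cite{EM}. For other versions of that theorem in algebraic geometry see \cite{FW} and the account of Krishna's motivic version in \cite[\S3]{Pri}.
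\end{Remarks*}

\bigskip
\noindent\textbf{Connected stabilizers.}
For these the complex can be made much smaller. Write $\Bil$ for bicharacters and $\Quad$ for quadratic maps with values in $\Gm$.

\begin{introtheorem}[Theorem \ref{th:small}]\label{in:small}
Let $p=1$ and $X=H\backslash G$, with $G$ and $H$ connected and linear. Let $M$ be a maximal torus of $H$, let $M_n$ be its preimage in $G_n$, and let $T\scon$ be the corresponding torus of $H\scon$. Then
\[
\UBr(\Xbar)\cong\Big[\XX(\Gbar)\otimes\Qq\to\varinjlim\Quad(\ov M_n)
\to\varinjlim\Bil(\ov M_n)\oplus\XX(\ov T\scon)\Big].
\]
\end{introtheorem}

The Brauer group of a torus was determined by Petrov and Skorobogatov \cite{PS}, see also Demeio \cite{Demeio}. A complex of quadratic and bilinear functions already occurs in \cite{PS}. Theorem \ref{in:small} joins it to Demarche's complex.

\bigskip
\noindent\textbf{Positive characteristic.}
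Let $p>1$, and assume for instance that $k$ is perfect or that $G$ is reductive. The stabilizer may be non-reduced. Then Main Theorem \ref{in:main} holds up to a $p$-primary quotient of $\Br(\Xbar)$. Thus $\UPic(\Xbar)$ and $\Br_1(X)$ are computed in full, as is the prime-to-$p$ part of $\Br(X)$. We do not compute the remaining $p$-primary classes. Example \ref{ex:p} shows that both main theorems are false for them.

\section{Preliminaries}

\begin{subsec}\label{ss:C}
\emph{Cochains.}
Fix an injective resolution $\Gm\to I^\bullet$ on the fppf site of $k$-schemes of finite type. Put $C(Y)=I^\bullet(Y)$ and $C(\ov Y)=\varinjlim I^\bullet(Y_{k'})$, where $k'$ runs over the finite subextensions of $\kbar/k$. The flat and \'etale cohomology of $\Gm$ agree \cite[III, 11.7]{Gro}, so $C(\ov Y)$ is a strictly functorial representative of $R\Gamma(\ov Y,\Gm)$. For a simplicial scheme the same symbols denote total complexes, and $H^i(k,C(\ov Y_\bullet))=\sH^i(C(Y_\bullet))$.

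A morphism of groupoid schemes is an \emph{equivalence} if it is fully faithful and fppf-locally essentially surjective. By cohomological descent, an equivalence induces a quasi-isomorphism between the complexes $C$ of the nerves. In particular, the \v Cech nerve of a faithfully flat morphism $Y\to X$ computes $C(X)$.
\end{subsec}

\begin{subsec}\label{ss:KDiv}
\emph{Functions and divisors.}
For a Cohen--Macaulay scheme $Y$ of finite type put $\KDiv(Y)=[\sK(Y)^\times\to\Div(Y)]$, where $\Div$ denotes Cartier divisors. Its cohomology groups are $\sO(Y)^\times$ and $\Pic(Y)$.

Let $J(Y)$ be the complex of global sections of the push-out of the complexes of Zariski sheaves $[\sK^\times\to\sK^\times/\sO^\times]\leftarrow\sO^\times\to I^\bullet$. As $H^1_{\rm Zar}(Y,I^0)=0$, the quotient $J(Y)/C(Y)$ is the acyclic complex $[\Div(Y)=\Div(Y)]$. We obtain morphisms
\[
\KDiv(Y)\to J(Y)\xleftarrow{\ \sim\ }C(Y),
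\]
functorial for flat maps. The first one is bijective on $\sH^0$ and $\sH^1$.

Let $Y_\bullet$ be a simplicial scheme with Cohen--Macaulay terms and flat face maps, and let $\delta$ be the alternating sum of the pull-backs $d_i^*$. The total complex $\KDiv(Y_\bullet)$ has $\sK(Y_q)^\times\oplus\Div(Y_{q-1})$ in degree $q$, with differential
\[
d(f,D)=(\delta f,\ \dv f-\delta D).
\]
The cone of each $\KDiv(Y_q)\to J(Y_q)$ has no cohomology below degree $2$, and its $\sH^2$ is $\Br(Y_q)$. Hence $\KDiv(Y_\bullet)$ and $C(Y_\bullet)$ have the same $\sH^0$ and $\sH^1$, and
\begin{equation}\label{eq:H2}
\sH^2(\KDiv(Y_\bullet))=\ker\big[\sH^2(C(Y_\bullet))\to\Br(Y_0)\big].
\end{equation}
The same holds over $\kbar$, compatibly with the Galois action.
\end{subsec}

\begin{subsec}\label{ss:G}
\emph{Groups.}
Until Section \ref{sec:bar}, $G$ is a smooth connected $k$-group with smooth connected normal $k$-subgroups $G\uu\subset L$ such that $G\uu$ is split unipotent, $L/G\uu$ is reductive, and $A=G/L$ is an abelian variety. By Chevalley's theorem these subgroups always exist if $k$ is perfect. We write $\alpha\colon G\to A$ for the projection, $G\sss$ for the derived group of $L/G\uu$, and $\rho\colon G\scon\to G\sss$ for its simply connected covering.

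For $\chi\in\XX(\Lbar)$, the functions $f$ with $f(gl)=\chi(l)f(g)$ form a line bundle $\sL_\chi\subset\alpha_*\sO_\Gbar$ on $\Abar$. Evaluation at $1$ rigidifies it at $0$. For a smooth connected $\kbar$-variety $Y$, Rosenlicht's lemma gives $\sO(Y\times\Gbar)^\times=\sO(Y)^\times\times\XX(\Gbar)$, and there is an exact sequence
\begin{equation}\label{eq:Sansuc}
0\to\XX(\Gbar)\to\XX(\Lbar)\xrightarrow{\chi\mapsto\sL_\chi}\Pic(Y\times\Abar)\to\Pic(Y\times\Gbar)\to\Pic(\Lbar).
\end{equation}
The last group is finite, and it vanishes if $G\sss$ is simply connected. See \cite[6.5, 6.9, 6.10]{San}; one may divide by $G\uu$, since torsors under the additive group do not change units or Picard groups.
\end{subsec}

\begin{subsec}\label{ss:tower}
\emph{The tower of isogenies.}
Put $G'=G/G\uu$. The quotient $G'/G\sss$ is a semiabelian variety. Being connected, $G'$ acts on $G\sss$ by inner automorphisms. So $G'=G\sss\cdot Z'$, where the centralizer $Z'$ of $G\sss$ is a central extension of $G'/G\sss$ by the finite centre of $G\sss$. The commutator of this extension maps a smooth connected variety to a finite scheme, so it is trivial. Thus $Z'$ is central in $G'$.

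Let $m$ kill the centre of $G\sss$, and let $Z$ be the image of multiplication by $m$ on $Z'$. Then $Z$ is a quotient of $G'/G\sss$, hence semiabelian, and $Z\to G'/G\sss$ is an isogeny. It is the largest smooth connected subgroup of $Z'$. For $n\ge1$ put
\[
G_n=G\times_{G'}(G\scon\times Z),\qquad\text{where }G\scon\times Z\to G',\quad (g,z)\mapsto\rho(g)z^n .
\]
Then $G_n\to G$ is a central isogeny. The maps $z\mapsto z^d$ give isogenies $G_{nd}\to G_n$. All limits over $n$ are taken with respect to divisibility.

The group $G_n$ is an extension of $G\scon\times Z$ by $G\uu$. It is therefore as in \ref{ss:G}, and its linear part $L_n$ satisfies $\Pic(\Lbar_n)=0$. The transition maps are multiplication by $d$ on the groups $\XX(\Lbar_n)$ and on the abelian varieties $A_n=G_n/L_n$. In particular $\varinjlim\XX(\Lbar_n)=\XX(\Lbar)\otimes\Qq$.
\end{subsec}

\begin{lemma}[well known]\label{lem:acyclic}
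For a prime $\ell\ne p$ and $i=1,2$ we have $\varinjlim H^i(\Gbar_n,\Zz/\ell)=0$.
\end{lemma}

\begin{proof}
We have $H^*(\Gbar_n)=H^*(\Gbar\scon)\otimes H^*(\ov Z)$. The ring $H^*(\ov Z)$ is generated by $H^1$ \cite[Lemma 4.1]{BrSz}, so multiplication by $\ell$ on $Z$ kills it in positive degrees.

Let $B\subset\Gbar\scon$ be a Borel subgroup and $\Lambda=\XX(B)/\ell$. The Leray spectral sequence of $\Gbar\scon\to\Gbar\scon/B$ has $E_2^{a,b}=H^a(\Gbar\scon/B)\otimes\wedge^b\Lambda$. These groups vanish for odd $a$. As $G\scon$ is simply connected, $d_2\colon\Lambda\to H^2(\Gbar\scon/B)=\Pic(\Gbar\scon/B)/\ell$ is bijective. Hence $d_2\colon\wedge^2\Lambda\to\Lambda\otimes\Lambda$ is the injection $x\wedge y\mapsto x\otimes y-y\otimes x$. So $H^1(\Gbar\scon)=H^2(\Gbar\scon)=0$.
\end{proof}

\section{The complex of central extensions}\label{sec:complex}

In this section and the next, $X$ is a homogeneous space of a group $G$ as in \ref{ss:G}. Choose a non-empty finite \'etale closed subscheme $S\subset X$; it exists because $X$ is smooth. Fix $\xb\in S(\kbar)$, and let $\Hbar$ be its scheme-theoretic stabilizer.

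\begin{subsec}\label{ss:nerves}
Let $N_\bullet$ be the nerve of the action groupoid, so that $N_q=X\times G^q$. The face $d_0$ replaces $(x,g_1)$ by $xg_1$, the inner faces multiply adjacent entries, and $d_q$ omits $g_q$. Let $R$ be the full subgroupoid on the objects $S$, and $R_\bullet$ its nerve:
\[
R_0=S,\qquad R_1=\{(s,g)\in S\times G: sg\in S\}.
\]
If $S$ is a $k$-point, then $R$ is its stabilizer. The map $S\times G\to X$ is faithfully flat, so the inclusions of $\Hbar$ in $\ov R$ and of $R$ in the action groupoid are equivalences.

We make $N_\bullet\times G$ a simplicial scheme by letting the last face act through
\[
d_q(x,g_1,\dots,g_q;g)=(x,g_1,\dots,g_{q-1};g_qg).
\]
The other faces do not change $g$. Define $P_\bullet=R_\bullet\times G$ and $P^A_\bullet=R_\bullet\times A$ in the same way. Then $N_\bullet\times G$ and $P_\bullet$ are the \v Cech nerves of the action maps $X\times G\to X$ and $S\times G\to X$.

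The scheme $\ov R_1$ is a union of fibres of a flat morphism of smooth schemes, so it is Cohen--Macaulay. It follows that $R_\bullet$, $P^A_\bullet$ and $P_\bullet$ are as in \ref{ss:KDiv}. The projections $P_\bullet\to P^A_\bullet\to R_\bullet$ are faithfully flat, and we use them to regard functions and divisors on $R_q$ and $P^A_q$ as living on $P_q$.
\end{subsec}

\begin{subsec}\label{ss:K}
Put
\[
K=\tau_{\le2}\KDiv(\ov R_\bullet)=\big[\sO(\Sbar)^\times\to\sK(\ov R_1)^\times\to Z^2(\ov R)\big],
\]
where
\[
Z^2(\ov R)=\{(c,D)\in\sK(\ov R_2)^\times\oplus\Div(\ov R_1):\ \delta c=1,\ \dv c=\delta D\}.
\]
A \emph{central extension} of $R$ by $\Gm$ is a line bundle $\sE$ on $R_1$ with a trivialization $t$ of $\delta\sE$ such that $\delta t=1$. For a group this is the usual notion. Rational sections will always be generically invertible. A rational section $\sigma$ of $\sE$ gives the element $(\delta\sigma/t,\dv\sigma)$ of $Z^2$. In this way $Z^2$ is the group of isomorphism classes of pairs $(\sE,\sigma)$, and $\sH^2(\KDiv(R_\bullet))=\Ext_k(R,\Gm)$.

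Since $\Br(\Sbar)=0$, formula \eqref{eq:H2} gives $K\cong\tau_{\le2}C(\ov R_\bullet)$. Restricting to $\Hbar$, we see that the cohomology groups of $K$ are $\kbar^\times$, $\XX(\Hbar)$ and $\Ext(\Hbar,\Gm)$.
\end{subsec}

\begin{subsec}\label{ss:theta}
\emph{Theta groups.}
Let $\Pi$ be the Galois module of morphisms $\lambda\colon\Xbar\to\bPic_\Abar$ such that $\lambda(xg)=t_{\alpha(g)}^*\lambda(x)$, where $t_a$ is translation by $a$. Evaluation at $\xb$ identifies $\Pi$ with the group $\Pic(\Abar)^\Hbar$ of classes fixed by the group scheme $\Hbar$.

The restriction of $\lambda$ to $\Sbar$ is the class of a line bundle $\sL_\lambda$ on $\ov P{}^A_0=\Sbar\times\Abar$. We rigidify it along $\Sbar\times0$, which makes it unique up to unique isomorphism. The equivariance of $\lambda$ says that $\delta\sL_\lambda$ is the pull-back of a line bundle $\Theta(\lambda)$ on $\ov R_1$, namely of its direct image. Conversely, by descent along $S\times G\to X$, every line bundle on $\Sbar\times\Abar$ with this property comes from a unique $\lambda\in\Pi$. The canonical trivialization of $\delta\delta\sL_\lambda$ makes $\Theta(\lambda)$ a central extension of $\ov R$. Over $\Hbar$ it is the pull-back of the theta group of $\lambda(\xb)$.

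Let $\chi\in\XX(\Lbar)$, and regard $\sL_\chi$ as a line bundle on $\Sbar\times\Abar$. Both $d_0^*\sL_\chi$ and $d_1^*\sL_\chi$ are the sheaf of $\chi$-eigenfunctions on $\ov P_1$. Hence the constant map $\lambda_\chi=[\sL_\chi]$ lies in $\Pi$, and $\Theta(\lambda_\chi)$ has a canonical multiplicative trivialization $\sigma_\chi$.
\end{subsec}

\begin{definition}\label{def:E}
Let $E^1$ be the group of pairs $(\lambda,\sigma)$, where $\lambda\in\Pi$ and $\sigma$ is a rational section of $\Theta(\lambda)$. We define the complex of Galois modules
\[
E=E(G,X,S)=\big[\sO(\Sbar)^\times\times\XX(\Lbar)\to E^1\to Z^2(\ov R)\big],
\]
with differentials $(u,\chi)\mapsto(\lambda_\chi,\ \delta u\cdot\sigma_\chi)$ and $(\lambda,\sigma)\mapsto(\Theta(\lambda),\sigma)$.
\end{definition}

There is an exact sequence of complexes
\begin{equation}\label{eq:KE}
0\to K\to E\to[\XX(\Lbar)\to\Pi]\to0 .
\end{equation}
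If $G$ is linear, then $\Pi=0$, $E^1=\sK(\ov R_1)^\times$, and $\sigma_\chi(s,g)=\chi(g)$.

\section{Relations between $E$ and $R\Gamma(\Xbar,\Gm)$}

\begin{construction}\label{con:E'}
We define a subcomplex $E'\subset\KDiv(\ov P_\bullet)$ containing $K$.

Let $E'^0$ consist of the rational functions $f$ on $\Sbar\times\Gbar$ that are regular and invertible along $\Sbar\times1$ and satisfy $f(s;gl)=\chi(l)^{-1}f(s;g)$ for some $\chi\in\XX(\Lbar)$. Let $E'^1$ consist of the pairs
\[
(f,D)\in\sK(\ov P{}^A_1)^\times\oplus\Div(\ov P{}^A_0)
\]
such that $D$ avoids $\Sbar\times0$ and $\dv f-\delta D\in\Div(\ov R_1)$. Put $E'^2=Z^2(\ov R)$.

If $f\in E'^0$, then $\delta f$ and $\dv f$ are $\Lbar$-invariant, so $df\in E'^1$. Invertible functions on $U\times\Abar$ come from $U$, for any $U$. Therefore a rational function on $\ov P{}^A_q$ whose divisor comes from $\ov R_q$ itself comes from $\ov R_q$. Applying this to $\delta f$ for $(f,D)\in E'^1$, we get $dE'^1\subset E'^2$.

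Next we define $E'\to E$. In degree $0$ we send $f$ to $(u,\chi)$, where $u=f|_{\Sbar\times1}$. In degree $2$ we take the identity. Let $(f,D)\in E'^1$. The line bundle $\sO(-D)$ is rigidified by the function $1$. The function $f$ is a rational section of $\delta\sO(-D)$, and its divisor $\dv f-\delta D$ comes from $\ov R_1$. So $\sO(-D)=\sL_\lambda$ for some $\lambda\in\Pi$, and $f$ is a rational section of $\Theta(\lambda)$. We send $(f,D)$ to $(\lambda,f)$.
\end{construction}

\begin{lemma}\label{lem:E'}
The map $E'\to E$ is a quasi-isomorphism of complexes.
\end{lemma}

\begin{proof}
Compatibility with the second differential follows from the description of $Z^2$ in \ref{ss:K}. Let $f\in E'^0$ and $D=\dv f$. Then $\varphi\mapsto u\varphi/f$ is an isomorphism $\sO(-D)\to\sL_\chi$ of rigidified line bundles. It turns multiplication by $\delta f\colon d_1^*\sO(-D)\to d_0^*\sO(-D)$ into multiplication by $\delta u$ on $\chi$-eigenfunctions. This is compatibility with the first differential.

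The map is the identity on $K$, so it remains to compare the quotients by $K$. The projection $(f,D)\mapsto D$ identifies $E'^1/K^1$ with the group of divisors that avoid $\Sbar\times0$ and whose class lies in $\Pi$. Every line bundle on $\Sbar\times\Abar$ has a rational section generating it along $\Sbar\times 0$. Hence $E'/K\to[\XX(\Lbar)\to\Pi]$ is surjective in both degrees. Its kernel consists of the rational functions on $\Sbar\times\Abar$ that are invertible along $\Sbar\times0$, taken modulo $\sO(\Sbar)^\times$, and of their divisors. This kernel is acyclic.
\end{proof}

The diagram
\begin{equation}\label{eq:zigzag}
E\xleftarrow{\ \sim\ }E'\longrightarrow J(\ov P_\bullet)\xleftarrow{\ \sim\ }C(\Xbar)
\end{equation}
now defines a morphism $\phi\colon E\to\tau_{\le2}C(\Xbar)$ in the derived category of Galois modules. All its arrows are the identity on the subcomplex $\kbar^\times$.

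\begin{theorem}\label{th:finite}
Assume that $\Pic(\Lbar)=0$. Then $\phi$ is bijective on $\sH^0$ and $\sH^1$. It maps $\sH^2(E)$ isomorphically onto the image of the restriction map $\sH^2(C(\ov N_\bullet))\to\Br(\ov N_0)=\Br(\Xbar)$.
\end{theorem}

\begin{proof}
We may assume $k=\kbar$ and drop the bars. Let $Q$ be the cone of $J(R_\bullet)\to J(P_\bullet)$. The morphism of pairs $(K\to E')\to(J(R_\bullet)\to J(P_\bullet))$ gives maps $\sH^i(E'/K)\to\sH^i(Q)$. We claim that they are bijective for $i\le1$.

Restriction to the components $\xb\in R_0$ and $\xb\times G\subset P_0$ gives maps
\[
r^0\colon\sH^0(Q)\to\XX(G),\qquad r^1\colon\sH^1(Q)\to\Pic(G)=\Pic(A)/\XX(L),
\]
where the last equality is \eqref{eq:Sansuc}. By Lemma \ref{lem:E'} and \eqref{eq:Sansuc}, the composite $\sH^0(E'/K)\to\XX(G)$ is bijective. The composite $\sH^1(E'/K)\to\Pic(G)$ is, up to sign, evaluation at $\xb$ on $\Pi/\XX(L)$. So it is injective with image $\Pic(A)^H/\XX(L)$. It suffices to show that $r^0$ and $r^1$ have the same properties.

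For this we pass to smooth schemes. By \ref{ss:C} and \ref{ss:nerves}, $Q$ is quasi-isomorphic to the total complex of the cones $Q_q$ of $C(N_q)\to C(N_q\times G)$. These maps are split injective. So $Q_q$ has no cohomology in negative degrees, and \ref{ss:G} gives
\[
\sH^0(Q_q)=\XX(G),\qquad \sH^1(Q_q)=\Mor(N_q,\bPic_A)/\XX(L).
\]
All face maps act as the identity on $\XX(G)$. Hence $r^0$ is bijective and
\[
\sH^1(Q)=\ker[\sH^1(Q_0)\to\sH^1(Q_1)].
\]
The class of $\lambda\colon X\to\bPic_A$ lies in this kernel if and only if the map $(x,g)\mapsto\lambda(xg)-t^*_{\alpha(g)}\lambda(x)$ is a constant of the form $[\sL_\chi]$. Setting $g=1$ shows that the constant must be $0$. Thus $\sH^1(Q)=\Pi/\XX(L)$, and $r^1$ is evaluation at $\xb$. This proves the claim.

Now compare the long exact sequences of the two pairs. By \ref{ss:K}, the maps $\sH^i(K)\to\sH^i(J(R_\bullet))$ are bijective for $i\le2$. The five lemma gives the assertion in degrees $0$ and $1$. Since $\sH^2(E'/K)=0$, we also get
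\[
\sH^2(E')\cong\operatorname{coker}\big[\sH^1(Q)\to\sH^2(C(R_\bullet))\big]
\cong\operatorname{im}\big[\sH^2(C(R_\bullet))\to\sH^2(C(P_\bullet))\big].
\]
Here we may replace $R_\bullet$ and $P_\bullet$ by $N_\bullet$ and $N_\bullet\times G$. The inverse of $C(X)\to C(N_\bullet\times G)$ is restriction to $N_0\times1$, so this image is the one in the statement.
\end{proof}

For $p=1$ the following corollary is the main theorem of \cite{BvH12}.

\begin{corollary}\label{cor:BvH}
If $G$ is linear and $\Pic(\Gbar)=0$, then $\UPic(\Xbar)\cong[\XX(\Gbar)\to\XX(\Hbar)]$.
\end{corollary}

\begin{proof}
Divide $\tau_{\le1}E/\kbar^\times$ by the acyclic subcomplex $[\sO(\Sbar)^\times/\kbar^\times\to\delta\sO(\Sbar)^\times]$.
\end{proof}

\section{Extended Brauer complex of a homogeneous space}\label{sec:main}

We no longer assume that $\Pic(\Lbar)=0$. Each $G_n$ acts transitively on $X$. Let $R^{(n)}$, $N^{(n)}_\bullet$, $K_n$, $\Pi_n$ and $E_n$ be the objects attached to $(G_n,X,S)$. The transition maps are flat on all the schemes involved, so the diagrams \eqref{eq:zigzag} form a direct system. Put
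\[
\wt K=\varinjlim K_n,\qquad\wt\Pi=\varinjlim\Pi_n,\qquad\wt E=\varinjlim E_n .
\]
From \eqref{eq:KE} we obtain an exact sequence
\begin{equation}\label{eq:KEtilde}
0\to\wt K\to\wt E\to[\XX(\Lbar)\otimes\Qq\to\wt\Pi]\to0 .
\end{equation}

\begin{lemma}\label{lem:Pi}
Evaluation at $\xb$ identifies $\wt\Pi$ with a $\Qq$-subspace of $\Pic(\Abar)\otimes\Qq$. If $\Hbar$ is affine, this is the whole space.
\end{lemma}

\begin{proof}
Multiplication by $d$ acts as $d$ on $\Pic^0$ and as $d^2$ on the N\'eron--Severi group. Hence $\varinjlim\Pic(\Abar_n)=\Pic(\Abar)\otimes\Qq$.

Let $F_n$ be the image of $\Hbar_n$ in $\Abar_n$. A class $\sL\in\Pic(\Abar_n)$ lies in $\Pi_n$ if and only if the homomorphism $\varphi_\sL\colon a\mapsto t_a^*\sL\otimes\sL^{-1}$ kills $F_n$. We have $dF_{nd}=F_n$ and $\varphi_{[d]^*\sL}=d^2\varphi_\sL$, whence $\varphi_{[d]^*\sL}(F_{nd})=d\,\varphi_\sL(F_n)$. So $\sL$ defines an element of $\wt\Pi$ if and only if $\varphi_\sL(F_n)$ is killed by a positive integer. This condition holds for $\sL$ as soon as it holds for a positive power of $\sL$. If $\Hbar$ is affine, then $F_n$ is finite and the condition always holds.
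\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a homogeneous space of a group $G$ as in \ref{ss:G}. The canonical morphism $\wt\phi\colon\wt E\to\tau_{\le2}R\Gamma(\Xbar,\Gm)$ is bijective on $\sH^0$ and $\sH^1$. On $\sH^2$ it is injective, and its image contains every element of $\Br(\Xbar)$ of order prime to $p$.

If $p=1$, then $\wt\phi$ is an isomorphism, functorial in $(G,X,S)$, and
\[
\UBr(\Xbar)\cong\Big[\XX(\Lbar)\otimes\Qq\to\wt E^1/\delta\sO(\Sbar)^\times\to\varinjlim Z^2(\ov R{}^{(n)})\Big].
\]
\end{theorem}

\begin{proof}
Theorem \ref{th:finite} applies to every $G_n$. Passing to the limit gives the assertions on $\sH^0$ and $\sH^1$, and injectivity on $\sH^2$.

Let $\beta\in\Br(\Xbar)$ have order $m$ prime to $p$, and lift it to $H^2(\Xbar,\mu_m)$. Consider the spectral sequence with first page
\[
\varinjlim_n H^i(\Xbar\times\Gbar_n^q,\mu_m)\ \Longrightarrow\ \varinjlim_n H^{q+i}(\ov N{}^{(n)}_\bullet,\mu_m).
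\]
For $i\le2$, restriction to $\Xbar\times1$ identifies the group on the left with $H^i(\Xbar,\mu_m)$. Indeed, the kernel of this split surjection vanishes for prime $m$ by Lemma \ref{lem:acyclic} and the K\"unneth formula, and then for all $m$ by d\'evissage. So the rows $i\le2$ are constant cosimplicial groups, and
\[
\varinjlim H^2(\ov N{}^{(n)}_\bullet,\mu_m)=H^2(\Xbar,\mu_m).
\]
Thus $\beta$ comes from $\sH^2(C(\ov N{}^{(n)}_\bullet))$ for some $n$. By Theorem \ref{th:finite} it comes from $\sH^2(E_n)$.

The group $\Br(\Xbar)$ is torsion, so $\wt\phi$ is an isomorphism if $p=1$. The displayed formula follows as in Corollary \ref{cor:BvH}. Functoriality is checked in \ref{ss:funct}.
\end{proof}

\begin{subsec}\label{ss:funct}
\emph{Functoriality.}
Let $p=1$, and let $(G^\flat,X^\flat,S^\flat)\to(G,X,S)$ be a morphism of triples. The tower of $G^\flat$ is its universal covering, so $G^\flat\to G$ lifts uniquely to a morphism of towers. This induces morphisms between the simplicial schemes of \ref{ss:nerves}.

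These morphisms need not be flat, so we use a local modification as in \cite[\S2]{BvH12}. On each target scheme let $\Sigma$ be the finite set of images of generic points of the source. Face maps and transition maps are flat, so they respect these sets. Replace $\sK^\times$ throughout by the subsheaf of functions that are regular and invertible at $\Sigma$, and restrict divisors and sections accordingly. Then the whole diagram \eqref{eq:zigzag} can be pulled back.

The map $C\to J$ is still a quasi-isomorphism, by the argument of \ref{ss:KDiv}. In $E$ and $E'$ the only change is that the divisors on $\ov R_1$ must avoid $\Sigma$. As $\ov R_1$ is quasi-projective, every line bundle on it is trivial near $\Sigma$. So the quotient of $E$ or $E'$ by the modified complex consists of two copies of $\Div(\ov R_1)/\{\text{divisors avoiding }\Sigma\}$ joined by the identity, and is acyclic. This proves functoriality.
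\end{subsec}

\begin{corollary}
If $p=1$ and $\Hbar$ is affine, there is an exact sequence of abelian groups
\begin{multline*}
0\to\sO(\Xbar)^\times/\kbar^\times\to\XX(\Gbar)\otimes\Qq\to\varinjlim\XX(\Hbar_n)\to\Pic(\Xbar)\\
\to\Pic(\Gbar)\otimes\Qq\xrightarrow{\ \Theta\ }\varinjlim\Ext(\Hbar_n,\Gm)\to\Br(\Xbar)\to0 .
\end{multline*}
\end{corollary}

\begin{proof}
Take the cohomology of \eqref{eq:KEtilde}, and use Lemma \ref{lem:Pi} and \eqref{eq:Sansuc}.
\end{proof}

\section{Picard and Brauer groups}

\begin{theorem}\label{th:Br}
Let $X$ be a homogeneous space of a group $G$ as in \ref{ss:G}.

\textup{(i)} We have $\Pic(X)\cong H^1(k,\wt E)$. There is a canonical injection $H^2(k,\wt E)\to\Br(X)$, whose image contains $\Br_1(X)$ and all elements of order prime to $p$. It is bijective if $p=1$.

\textup{(ii)} If $p=1$, there is an exact sequence
\[
\wt\Pi^\Gamma\xrightarrow{\ \Theta\ }\varinjlim\Ext_k(R^{(n)},\Gm)\to\Br(X)\to\Br(S).
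\]
In particular, $\Br(H\backslash G)\cong\Br(k)\oplus\varinjlim\Ext_k(H_n,\Gm)$ for every $k$-subgroup $H$ of a connected linear group $G$.
\end{theorem}

\begin{proof}
(i) By Theorem \ref{th:main}, the cone of $\wt\phi$ is $W[-2]$, where $W$ is a $p$-primary quotient of $\Br(\Xbar)$. For $i\le2$ we have $H^i(k,\tau_{\le2}C(\Xbar))=H^i(X,\Gm)$. We get $H^1(k,\wt E)=\Pic(X)$ and an exact sequence $0\to H^2(k,\wt E)\to\Br(X)\to W$.

(ii) By Lemma \ref{lem:Pi}, the last term of \eqref{eq:KEtilde} is a complex of $\Qq$-vector spaces. Its hypercohomology is therefore the cohomology of its complex of invariants. So the sequence
\[
\wt\Pi^\Gamma\to H^2(k,\wt K)\to\Br(X)\to0
\]
is exact. By \ref{ss:K} we have $H^2(k,K_n)=\sH^2(C(R^{(n)}_\bullet))$. The composite map from this group to $\Br(X)$ and then to $\Br(S)$ is restriction to $R^{(n)}_0=S$. By \eqref{eq:H2}, its kernel is $\Ext_k(R^{(n)},\Gm)$.

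Finally, let $\lambda\in\Pi_n^\Gamma$. Then $\Theta(\lambda)$ is defined over $k$, and a rational section over $k$ lifts $\lambda$ to an invariant element of $E_n^1$. So the connecting map sends $\lambda$ to the class of $\Theta(\lambda)$. This proves exactness. For the last assertion take $S$ to be the base point, and note that $\wt\Pi=0$.
\end{proof}

\section{Connected stabilizers}

\begin{subsec}\label{ss:small}
In this section $p=1$, the group $G$ is linear, and $X=H\backslash G$. We assume one of the following:
\begin{itemize}
\item[(a)] $H$ is connected, and $M\subset H$ is a maximal $k$-torus;
\item[(b)] $H=M$ is of multiplicative type, and $\Pic(\Gbar)=0$.
\end{itemize}
The preimage $M_n\subset G_n$ of $M$ is commutative, hence of multiplicative type. In case (a), it is generated by a torus and a central subgroup. In case (b), the derived group of $G_n$ meets $\ker[G_n\to G]$ trivially.

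Put $H_n'=H_n/(H_n^\circ)\uu$, which contains $M_n$. The simply connected covering $H\scon$ of the derived group of $(H'_n)^\circ$ does not depend on $n$. Let $\rho\colon H\scon\to H_n'$ be the natural map and put $T\scon=\rho^{-1}(M_n)$. This group contains a maximal torus of $H\scon$ and centralizes it, so it equals that torus. We have
\begin{equation}\label{eq:pres}
H'_n=(H\scon\rtimes M_n)/\{(y^{-1},\rho(y)):y\in T\scon\}.
\end{equation}

Let $\Bil(\ov M_n)$ be the group of bicharacters $\ov M_n\times\ov M_n\to\Gm$. They factor through the group of components in each variable. Let $\Quad(\ov M_n)$ be the group of invertible regular functions $f$ on $\ov M_n$ such that $\delta f(x,y)=f(x)f(y)/f(xy)$ is a bicharacter. For such $f$, the function $f\circ\rho$ is a character of $\ov T\scon$.
\end{subsec}

\begin{theorem}\label{th:small}
Under the assumptions of \ref{ss:small}, there is a canonical isomorphism in the derived category of Galois modules
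\[
\UBr(\Xbar)\cong\Big[\XX(\Gbar)\otimes\Qq\xrightarrow{\mathrm{res}}\varinjlim\Quad(\ov M_n)
\xrightarrow{(\delta,\,\rho^*)}\varinjlim\Bil(\ov M_n)\oplus\XX(\ov T\scon)\Big].
\]
\end{theorem}

\begin{proof}
We work over $\kbar$. Let $\sE$ be a central extension of $H_n$ by $\Gm$. Call a regular section $t$ of $\sE$ over $M_n$ \emph{bilinear} if its factor system $b(x,y)=t(x)t(y)t(xy)^{-1}$ is a bicharacter.

Such sections exist. Indeed, the commutator of $\sE|_{M_n}$ is an alternating pairing on the finite abelian group $\pi_0(M_n)$, so it equals $b(x,y)/b(y,x)$ for some bicharacter $b$. Let $\mathcal F_b$ be the extension of $M_n$ with factor system $b$. The difference of $\sE|_{M_n}$ and $\mathcal F_b$ is commutative, hence of multiplicative type, hence split. The bilinear sections of $\sE$ form a torsor under $\Quad(M_n)$.

Central extensions by $\Gm$ of unipotent groups and of simply connected semisimple groups split uniquely. So $\sE$ descends canonically to $H'_n$, and $\rho$ has a unique lift $\wt\rho$ to it. By uniqueness, $\wt\rho$ commutes with conjugation. To a pair $(\sE,t)$ we attach $(b,\chi)\in\Bil(M_n)\oplus\XX(T\scon)$, where $t\circ\rho=\chi\cdot\wt\rho$ on $T\scon$. By \eqref{eq:pres}, the maps $\wt\rho$ and $t$ identify the extension of $H_n'$ with
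\[
(H\scon\rtimes\mathcal F_b)\big/\{(y^{-1},\ \chi(y)^{-1}t(\rho(y))):y\in T\scon\}.
\]
The subgroup in braces is central for any $(b,\chi)$. So the pairs $(\sE,t)$ have no non-trivial automorphisms, and they are classified by $\Bil(M_n)\oplus\XX(T\scon)$.

Let $W_n$ be the group of isomorphism classes of triples $(\sE,\sigma,t)$, with $\sigma$ a rational section over $H_n$ and $t$ a bilinear section. Consider the complex
\[
\big[\XX(G_n)\to\sK(H_n)^\times\times\Quad(M_n)\to W_n\big].
\]
The first map is given by the two restrictions. The second regards a pair of functions as sections of the trivial extension. Forgetting $t$ maps this complex onto $E_n/\kbar^\times$, where $S$ is the base point. Forgetting $\sigma$ maps it onto
\[
[\XX(G_n)\to\Quad(M_n)\to\Bil(M_n)\oplus\XX(T\scon)].
\]
The two kernels consist of the identity maps of $\Quad(M_n)$ and of $\sK(H_n)^\times$, so they are acyclic. All these maps commute with $\Gamma$ and with the transition maps. It remains to pass to the limit and apply Theorem \ref{th:main}.
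\end{proof}

\begin{remark}
The complex of Theorem \ref{th:small} contains $[\XX(\Gbar)\otimes\Qq\to\varinjlim\XX(\ov M_n)\to\XX(\ov T\scon)]$. In case (a) with $\Pic(\Gbar)=0$, this subcomplex is quasi-isomorphic to Demarche's complex $[\XX(\Gbar)\to\XX(\ov M)\to\XX(\ov T\scon)]$. The quotient has a single cohomology group, in degree $2$: the limit of the groups of alternating bicharacters of $\ov M_n$.
\end{remark}

\section{Higher degrees}\label{sec:bar}

In this section $G$ is any smooth connected algebraic group over any field. A $G$-variety is a smooth $k$-variety with an action of $G$, not necessarily transitive.

\begin{construction}
Let $X$ be a $G$-variety. For $q\ge-1$, let $G^{q+1}$ have coordinates $g_0,\dots,g_q$ and act on $X$ through $g_0$. Let $D_q(X)$ be the complex $C$, over $\kbar$, of the nerve of this action. Thus $D_{-1}(X)$ represents $R\Gamma(\Xbar,\Gm)$. For $q\ge0$, the complex $D_q(X)$ represents $R\Gamma([\Xbar/\Gbar]\times\BB\Gbar^q,\Gm)$.

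Define homomorphisms $\partial^i\colon G^q\to G^{q+1}$ for $0\le i\le q$ as follows: $\partial^i$ repeats $g_i$ if $i<q$, and $\partial^q$ appends $1$. Together with the homomorphisms omitting one $g_i$ with $i\ge1$, they make $D_\bullet(X)$ an augmented simplicial complex of Galois modules. Let $\BAR(G,X)$ be the direct sum total complex of $\cdots\to D_1(X)\to D_0(X)$. The augmentation
\[
\varepsilon\colon\BAR(G,X)\to D_{-1}(X)
\]
is functorial in $(G,X)$.
\end{construction}

\begin{theorem}\label{th:bar}
For every $G$-variety $X$, the map $\varepsilon$ becomes a quasi-isomorphism after inverting $p$.
\end{theorem}

The proof rests on a version of the theorem of the cube. For a contravariant functor $\Psi$ on smooth varieties and a smooth connected group $V$, put
\[
\Delta_V\Psi(Y)=\ker[\Psi(Y\times V)\to\Psi(Y\times1)].
\]
This is a natural direct summand of $\Psi(Y\times V)$, so the operation $\Delta_V$ is exact.

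\begin{lemma}\label{lem:cube}
Let $V_1,\dots,V_r$ be smooth connected groups, and let $Y$ be a smooth variety. Then $\Delta_{V_1}\cdots\Delta_{V_r}H^i(\ov Y,\Gm)[1/p]=0$ for $i\le r-2$.
\end{lemma}

\begin{proof}
A purely inseparable extension of the base field does not change \'etale cohomology with coefficients in $\Gm[1/p]$. So we may assume that $k$ is algebraically closed, and then \ref{ss:G} applies to all the $V_j$. The case $i=0$ is Rosenlicht's lemma.

Let $i\ge1$. We show that the group in question is torsion. For $i\ge2$ this holds because the schemes are regular \cite[II, 1.4]{Gro}. For $i=1$, sequence \eqref{eq:Sansuc} allows us, after tensoring with $\Qq$, to replace each $V_j$ by its abelian quotient. As $r\ge3$, the group then vanishes by the theorem of the cube \cite[\S6]{Mum}.

For a prime $\ell\ne p$, the $\ell$-torsion of our group is a quotient of $\Delta_{V_1}\cdots\Delta_{V_r}H^i(\ov Y,\mu_\ell)$. This vanishes for $i<r$ by the K\"unneth formula.
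\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bar}]
We invert $p$ throughout. For $1\le i\le q$, the endomorphism of $G^{q+1}$ replacing $g_i$ by $1$ induces an idempotent $e_i$ of $D_q$. The $e_i$ commute, and their images are those of the degeneracy maps. So the normalized term $D'_q$ is the direct summand of $D_q$ cut out by $\prod(1-e_i)$.

The cone of $\varepsilon$ is homotopy equivalent to the total complex $F(X)$ of $\cdots\to D'_1\to D'_0\to D_{-1}$. We must show that $F(X)$ is acyclic. Let $F_m\subset F$ be the subcomplex formed by the terms with $q\le m$. On functors of $G$-varieties we write $\Delta=\Delta_G$, the added factor $G$ having the trivial action.

\emph{Step 1: bounds.} By the Eilenberg--Zilber theorem, $D_q(X)$ is naturally homotopy equivalent to the total complex of the complexes $C(\ov N_{a_0}\times\Gbar^{a_1}\times\dots\times\Gbar^{a_q})$. Hence $\Delta^rD'_q(X)$ is equivalent to the total complex of
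\[
\Delta^r\Delta_{G^{a_1}}\cdots\Delta_{G^{a_q}}C(\ov N_{a_0}).
\]
This term vanishes unless $a_1,\dots,a_q\ge1$. By Lemma \ref{lem:cube}, it has no cohomology below degree $q+r-1$. So $\Delta^rD'_q$ has none below degree $2q+r-1$. The term $D'_q$ enters $F$ with a shift by $q+1$. Therefore
\begin{equation}\label{eq:bounds}
\sH^i(\Delta^rF)=0\ \text{ for }i<r-2,\qquad \sH^i(F/F_m)=0\ \text{ for }i<m-1 .
\end{equation}

\emph{Step 2: descent.} Suppose that $F$ is not always acyclic. By \eqref{eq:bounds}, there is a least $j$ such that the functor $\Phi=\sH^j(F)$ on $G$-varieties is non-zero.

Let $G$ act diagonally on $X\times G^{a+1}$, by right translation on the factors $G$. These $G$-varieties form the \v Cech nerve of the projection $X\times G\to X$. By \ref{ss:C}, each $D_q$ satisfies descent for this nerve. Hence so do $D'_q$ and $F_m$. For large $m$ we have $\sH^i(F_m)=\sH^i(F)$ for all $i\le j$. The descent spectral sequence for $F_m$ then gives an exact sequence
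\begin{equation}\label{eq:equalizer}
0\to\Phi(X)\to\Phi(X\times G)\xrightarrow{\mathrm{pr}_1^*-\mathrm{pr}_2^*}\Phi(X\times G\times G).
\end{equation}

\emph{Step 3: trivial actions.} If $G$ acts trivially on $Y$, the homomorphisms $G^{q+1}\to G^q$ omitting $g_0$ are also compatible with the actions. They provide an extra degeneracy, hence a contraction of the augmented complex $D_\bullet(Y)$. So $\Phi(Y)=0$.

\emph{Step 4: conclusion.} For a smooth variety $Y$ with the trivial action put $\Psi(Y)=\Phi(Y\times G)$. The isomorphism $(y,g,g')\mapsto(y,g'g^{-1},g)$ identifies $\Phi(Y\times G\times G)$ with $\Psi(Y\times G)$. The two projections agree where $g'g^{-1}=1$. So Step 3 and \eqref{eq:equalizer} give an injection of functors $\Psi\hookrightarrow\Delta\Psi$. As $\Delta$ is exact, $\Psi$ embeds in $\Delta^r\Psi$ for every $r$. By \eqref{eq:bounds}, $\Delta^r\Psi=0$ for $r>j+2$. Thus $\Psi=0$.

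For any $G$-variety $X$, the isomorphism $(x,g)\mapsto(xg^{-1},g)$ identifies $\Phi(X\times G)$ with the value of $\Psi$ on the underlying variety of $X$. Now \eqref{eq:equalizer} gives $\Phi(X)=0$. This contradicts the choice of $j$.
\end{proof}

\begin{corollary}\label{cor:bar}
For a homogeneous space $X$ with geometric stabilizer $\Hbar$, there is a spectral sequence of Galois modules
\[
E_1^{-q,j}=H^j(\BB(\Hbar\times\Gbar^q),\Gm)[1/p]\ \Longrightarrow\ H^{j-q}(\Xbar,\Gm)[1/p],
\]
with $E_2^{-q,j}=0$ for $j<2q-1$. The normalized row $j=1$ is the restriction map $\XX(\Gbar)\to\XX(\Hbar)$, with $p$ inverted.
\end{corollary}

\begin{proof}
We have $[\Xbar/\Gbar]=\BB\Hbar$. Filter $\BAR(G,X)$ by $q$. The vanishing was shown in Step 1. The row $j=1$ consists of the groups $\XX(\Hbar)\oplus\XX(\Gbar)^q$, whose normalization is as stated.
\end{proof}

\section{Two examples}

\begin{example}\label{ex:real}
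\emph{The complex $\UBr(\Xbar)$ is not determined by the group and the stabilizer.}
Let $k=\mathbf R$, and let $Y_\pm$ be the curve $x^2+y^2=\pm1$. Then $X=Y_+\times Y_-$ is a torsor under the torus $G=Y_+\times Y_+$. The cup product of the double coverings of the two factors of $G$ is non-zero in $\Br(\Gbar)$. So $H^2(\mathbf R,\UBr(\Gbar))\neq0$.

On $X(\mathbf C)=\mathbf C^\times\times\mathbf C^\times$, conjugation acts freely by $(z,w)\mapsto(1/\bar z,-1/\bar w)$. The quotient is homotopy equivalent to a $2$-torus. On it the roots of unity form a local system $\mu_\infty$ with monodromy $-1$ along one generator. By comparison with topology \cite{Cox} and Poincar\'e duality, $H^2(X,\mu_\infty)=(\Qq/\Zz)/2=0$. So $\Br(X)=0$. Since $H^3(\mathbf R,\Gm)=0$, we get $H^2(\mathbf R,\UBr(\Xbar))=0$.
\end{example}

\begin{example}\label{ex:p}
\emph{The restrictions at $p$ in Theorems \ref{th:main} and \ref{th:bar} cannot be dropped.}
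Let $k$ be algebraically closed with $p>1$, and let $X=G=\Gm^2$ with coordinates $x,y$. The class $\beta_c\in\Br(X)$ of the cyclic algebra $[cx,y)$ is additive in $c\in k$. It is non-zero for $c\ne0$, because norms from the extension $u^p-u=cx$ have $y$-adic valuation divisible by $p$. Let $\tau$ be translation by $(a,1)$, where $a\ne0,1$. Then
\[
(\tau^*-1)^r\beta_1=\beta_{(a-1)^r}\ne0\qquad\text{for all }r .
\]
By Theorem \ref{th:finite}, classes coming from $\wt E$ are $G_n$-equivariant for some $n$, so they are fixed by $\tau^*$. Moreover, $\tau$ is an automorphism of the $G$-variety $X$. For $q\ge0$ it acts trivially on $\sH^*(D_q(X))=H^*(\BB G^q,\Gm)$. So $\tau^*-1$ is locally nilpotent on the cohomology of $\BAR(G,X)$. Hence $\beta_1$ comes neither from $\wt E$ nor from $\BAR(G,X)$.
\end{example}

\end{document}
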